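\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{thm}
\def\ann{\operatorname{Ann}}
\def\cc{\mathfrak{c}}
\def\dd{\operatorname{\mathsf{D}}}
\def\dm{\operatorname{\mathsf{D}^-}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\ge{\geqslant}
\def\H{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\K{\operatorname{K}}
\def\le{\leqslant}
\def\lt{\otimes^{\mathbf{L}}}
\def\m{\mathfrak{m}}
\def\Max{\operatorname{Max}}
\def\n{\mathfrak{n}}
\def\N{\mathbb{N}}
\def\NN{\mathsf{N}}
\def\OO{\mathcal{O}}
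\def\p{\mathfrak{p}}
\def\PP{\mathsf{P}}
\def\red{\mathrm{red}}
\def\rg{\mathbf{R}\Gamma}
\def\spec{\operatorname{Spec}}
\def\Th{\operatorname{Th}}
\def\Tor{\operatorname{Tor}}
\def\X{\mathsf{X}}
\def\Y{\mathsf{Y}}
\def\ZZ{\mathbb{Z}}
\newcommand{\gen}[1]{\langle#1\rangle}
\begin{document}
\title[Torsion profiles and thick tensor ideals]{Torsion profiles\\ and thick tensor ideals of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify all the thick tensor ideals, radical or not, of the right bounded derived category of finitely generated modules over a commutative noetherian ring of dimension at most one with finite normalization.
Over every commutative noetherian ring of dimension at least two, we show that the lattice of thick tensor ideals is not modular, so that no topological space classifies them.
\end{abstract}
\maketitle

\section{Introduction}

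Fix a commutative noetherian ring $R$, and write $\dm(R)$ for the derived category of right bounded complexes of finitely generated $R$-modules.
It is a tensor triangulated category under the derived tensor product.
Matsui and Takahashi \cite{MT} took up the problem of classifying its {\em thick tensor ideals}, the model being the theorem of Hopkins and Neeman \cite{N} on perfect complexes.
The following answers are known.
\begin{itemize}
\item
The thick tensor ideals generated by bounded complexes correspond to the specialization-closed subsets of $\spec R$, and there are no others when $R$ is artinian \cite{MT}.
\item
When $R$ is a discrete valuation ring, Sanders and Zhang \cite{SZ} classify the {\em radical} thick tensor ideals by the growth of the Loewy lengths of homology modules.
\end{itemize}
Classifying the radical ideals amounts to computing the Balmer spectrum \cite{B}; see also \cite{Z} for spectra of half-bounded categories.
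However, $\dm(R)$ is not rigid, and already over a discrete valuation ring it has thick tensor ideals that are not radical \cite{SZ}.
To our knowledge, there is no ring of positive dimension over which all the thick tensor ideals have been classified.

We say that $R$ has {\em finite normalization} if the integral closure $S$ of $R_\red$ in its total ring of fractions is a finitely generated $R$-module.
This holds for Dedekind domains and for Nagata rings, hence for excellent rings.
Assume in addition that $\dim R\le1$.
For $X\in\dm(R)$, a maximal ideal $\n$ of $S$ and integers $n$ and $e\ge0$, let $\nu_X(\n,n,e)$ be the number of summands of length greater than $e$ in a decomposition of the $S_\n$-module $\H_n(X\lt_RS_\n)$ into cyclic modules.
We call $\nu_X$ the {\em torsion profile} of $X$.
Our first theorem solves the classification problem for these rings.

\begin{thm}[Theorems \ref{gen} and \ref{class}]\label{A}
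Let $R$ have finite normalization and dimension at most one.
For $X,Y\in\dm(R)$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
The complex $X$ lies in the thick tensor ideal generated by $Y$.
\item
There are an integer $c\ge1$ and a function $b:\ZZ\to\N$ with $b(j)=0$ for $j\ll0$ such that
$$
\textstyle\nu_X(\n,n,ce)\le\sum_{j\in\ZZ}b(j)\,\nu_Y(\n,n-j,e)\quad\text{for all }\n,n,e.
$$
\end{enumerate}
Moreover, the thick tensor ideals of $\dm(R)$ are in bijection with the saturated sets of profiles.
\end{thm}

\noindent
Profiles and their saturated sets are defined in purely numerical terms in Definition \ref{prof}.
The Loewy lengths used in \cite{MT,SZ} record only where $\nu_X$ vanishes.
They do not determine the ideal that $X$ generates, as Example \ref{exa} illustrates, and Theorem \ref{A} is new even for a discrete valuation ring.

Our second theorem shows that the bound on the dimension cannot be relaxed, whatever notion of support one may try to use.

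\begin{thm}[Theorem \ref{nonmod} and Corollary \ref{final}]\label{B}
If $\dim R\ge2$, then the lattice of thick tensor ideals of $\dm(R)$ is not modular.
If $R$ has finite normalization, then this lattice is isomorphic to the lattice of open subsets of a topological space if and only if $\dim R\le1$.
\end{thm}

\noindent
The first assertion needs no hypothesis on $R$ other than its dimension.
In contrast, the radical thick tensor ideals always form a distributive lattice \cite{B}.
Any family of sets closed under finite unions and intersections is a distributive lattice, so Theorem \ref{B} excludes every classification of Hopkins--Neeman type in dimension at least two.
We do not give a list of the thick tensor ideals in that range, and we do not treat one-dimensional rings whose normalization is not finite.

The paper is arranged as follows.
Section 2 collects definitions and elementary facts.
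In Section 3 we prove the criterion for generation in Theorem \ref{A}, first over Dedekind domains and then by descent from the normalization.
In Section 4 we determine which functions occur as torsion profiles up to equivalence, and deduce the classification.
Section 5 proves Theorem \ref{B} by testing sums of Koszul complexes against sheaves on a blowup.

\section{Preliminaries}

Here we fix our notation and record a few facts on thick tensor ideals and on modules over discrete valuation rings.

\begin{conv}
Rings are commutative and noetherian, and fields count as Dedekind domains.
Complexes are indexed homologically.
We write $\dd(R)$ for the derived category of all modules over a ring $R$, and regard $\dm(R)$ as the full subcategory of those $X$ such that $\H_n(X)$ is finitely generated for all $n$ and zero for $n\ll0$.
Every such $X$ is isomorphic to a complex of finitely generated free modules that is zero in degrees $n\ll0$.
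An unadorned $\lt$ is taken over $R$.
The Koszul complex on $a\in R$ is $\K(a)$, the set of maximal ideals is $\Max R$, and $\N=\{0,1,2,\dots\}$.
\end{conv}

The lattice that we study is the following one.

\begin{dfn}
A {\em thick tensor ideal} of $\dm(R)$ is a thick subcategory $\X$ such that $X\lt Z\in\X$ for all $X\in\X$ and $Z\in\dm(R)$.
The smallest one containing $Y$ is written $\gen Y$.
Ordered by inclusion, the thick tensor ideals form a complete lattice $\Th(R)$, with meet $\cap$ and join $\vee$.
A lattice is {\em modular} if $(a\vee b)\wedge c=a\vee(b\wedge c)$ whenever $a\le c$.
Every distributive lattice is modular.
\end{dfn}

\begin{rem}\label{basic}
\begin{enumerate}[(1)]
\item
If a class of objects is stable under $-\lt Z$ for all $Z\in\dm(R)$, then so is the thick subcategory it generates.
Hence $\gen Y$ is the thick subcategory generated by the objects $Y\lt Z$, and $\X\vee\Y$ is the thick subcategory generated by $\X\cup\Y$.
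\item
A direct sum of objects of $\dm(R)$ lies in $\dm(R)$ provided that, for each $n$, only finitely many summands have homology in degrees at most $n$.
A direct sum of exact triangles in $\dd(R)$ is exact.
\item
If $S$ is a finite product of Dedekind domains, then $S$ is hereditary, so that $X\cong\bigoplus_n\H_n(X)[n]$ for each $X\in\dm(S)$.
\end{enumerate}
\end{rem}

We count the long cyclic summands of a module as follows.

\begin{dfn}
Let $(V,\n)$ be a discrete valuation ring or a field, and let $M$ be a finitely generated $V$-module.
For $e\in\N$, let $\mu_e(M)$ be the minimal number of generators of $\n^eM$.
In a decomposition of $M$ into cyclic modules, this is the number of summands whose length, finite or not, exceeds $e$.
\end{dfn}

\begin{lem}\label{mu}
Let $V$ be as above.
The following hold for finitely generated $V$-modules.
\begin{enumerate}[\rm(1)]
\item
If $M$ is a subquotient of $N$, then $\mu_e(M)\le\mu_e(N)$ for all $e$.
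Conversely, these inequalities imply that $M$ is a quotient of $N$.
\item
If $M'\to M\to M''$ is exact, then $\mu_{2e}(M)\le\mu_e(M')+\mu_e(M'')$ for all $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over $V$, a subquotient of a module needs no more generators than the module does.
This gives the first assertion.
For the converse, order the cyclic summands of $M$ and of $N$ by decreasing length.
The inequalities say that the $i$th summand of $M$ is no longer than that of $N$, and so it is a quotient of it.

(2) By (1) we may assume $M'\subseteq M$ and $M''=M/M'$.
Then $\n^eM\subseteq G+M'$ for a submodule $G$ of $M$ generated by $\mu_e(M'')$ elements.
Thus $\n^{2e}M\subseteq\n^eG+\n^eM'$, and the right-hand side is generated by $\mu_e(M'')+\mu_e(M')$ elements.
\end{proof}

Distributivity is the only obstruction to a classification by a space.
This standard fact of lattice theory is applied to thick subcategories by Gratz and Stevenson \cite{GS}; we include the argument for our setting.

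\begin{lem}\label{space}
If $\Th(R)$ is distributive, then it is isomorphic to the lattice of open subsets of a topological space.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of proper thick tensor ideals $\PP$ that are not the intersection of two strictly larger ones.
If $\X\cap\Y\subseteq\PP\in\Sigma$, then $\PP=(\PP\vee\X)\cap(\PP\vee\Y)$, so $\PP$ contains $\X$ or $\Y$.
Hence the map $\X\mapsto\{\PP\in\Sigma\mid\X\nsubseteq\PP\}$ takes finite meets to intersections.
It takes joins to unions, and so its image is a topology on $\Sigma$.
If $X\notin\X$, then Zorn's lemma gives a thick tensor ideal maximal among those that contain $\X$ but not $X$, and it belongs to $\Sigma$.
Therefore the map is injective.
\end{proof}

\section{Generation of complexes in dimension one}

Our goal in this section is Theorem \ref{gen}, which decides when one complex lies in the ideal generated by another.
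In this section and the next, $R$ has dimension at most one and finite normalization $S$.
Thus $S$ is a finite product of Dedekind domains, which we call its {\em components}.
We first set up the numerical invariant and the preorder that compares its values.

\begin{dfn}
\begin{enumerate}[(1)]
\item
Let $\mathcal{F}$ be the set of functions $f:\Max S\times\ZZ\times\N\to\N$ such that $f(\n,n,e)$ is nonincreasing in $e$ and $f(-,n,-)=0$ for $n\ll0$.
\item
The {\em torsion profile} $\nu_X\in\mathcal{F}$ of $X\in\dm(R)$ is given by $\nu_X(\n,n,e)=\mu_e(\H_n(X\lt S_\n))$.
\item
A {\em weight} is a function $b:\ZZ\to\N$ with $b(j)=0$ for $j\ll0$.
For $g\in\mathcal{F}$ we define $b*g\in\mathcal{F}$ by the finite sums $(b*g)(\n,n,e)=\sum_jb(j)g(\n,n-j,e)$.
\item
For $f,g\in\mathcal{F}$ we write $f\preceq g$ if there are an integer $c\ge1$ and a weight $b$ such that $f(\n,n,ce)\le(b*g)(\n,n,e)$ for all $\n,n,e$.
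We call $f$ and $g$ {\em equivalent} if $f\preceq g\preceq f$.
\end{enumerate}
\end{dfn}

The relation $\preceq$ is transitive, because the convolution of two weights is a weight.
If $f\preceq g$ and $f'\preceq g'$, then $f+f'\preceq g+g'$; take the larger constant and the sum of the weights.
Also $g+g\preceq g$.
The next lemma shows that the operations defining a thick tensor ideal respect this preorder.

\begin{lem}\label{nec}
\begin{enumerate}[\rm(1)]
\item
For $Y,Z\in\dm(R)$ one has $\nu_{Y\oplus Z}=\nu_Y+\nu_Z$ and $\nu_{Y\lt Z}\preceq\nu_Y$.
\item
For an exact triangle $X'\to X\to X''\rightsquigarrow$ in $\dm(R)$ one has $\nu_X\preceq\nu_{X'}+\nu_{X''}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equality is clear.
Represent $Z$ by a right bounded complex of free modules of finite ranks $z_j$.
For each $\n$, the module $\H_j(Z\lt S_\n)$ is a direct sum of at most $z_j$ cyclic modules.
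If $H$ and $D$ are $S_\n$-modules with $D$ cyclic, then $H\otimes_{S_\n}D$ is a quotient of $H$ and $\Tor_1^{S_\n}(H,D)$ embeds in $H$.
Remark \ref{basic}(3) and Lemma \ref{mu}(1) now give $\nu_{Y\lt Z}\le b*\nu_Y$, where $b(j)=z_j+z_{j-1}$.

(2) Apply Lemma \ref{mu}(2) to the long exact sequence of homology.
\end{proof}

To go in the other direction, we pass from local surjections to a global one by the usual Forster--Swan argument.
What matters is that the number of copies does not depend on the modules.

\begin{lem}\label{two}
Let $M,N$ be finitely generated $S$-modules with $\mu_e(M_\n)\le\mu_e(N_\n)$ for all $\n\in\Max S$ and $e\in\N$.
Then there is an exact sequence $N^{\oplus4}\to N^{\oplus2}\to M\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{mu}(1) there is a surjection $N_\n\to M_\n$ for each $\n$.
By Nakayama's lemma, whether a map $N_\n\to M_\n$ is surjective depends only on its class in $\Hom_S(N,M)/\n\Hom_S(N,M)$.
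The Chinese remainder theorem thus provides, for any finite subset of $\Max S$, a map $N\to M$ that is surjective at all of its points.

Choose $\phi:N\to M$ surjective at one maximal ideal of each component.
Its cokernel has finite support, and we choose $\psi:N\to M$ surjective at the points of that support.
Then $(\phi,\psi):N^{\oplus2}\to M$ is surjective.
Its kernel $M'$ satisfies $\mu_e(M'_\n)\le\mu_e(N^{\oplus2}_\n)$, so the same argument gives a surjection $N^{\oplus4}\to M'$.
\end{proof}

This settles the case of a normal ring.

\begin{prop}\label{ded}
Suppose that $R=S$.
If $X,Y\in\dm(S)$ satisfy $\nu_X\preceq\nu_Y$, then $X\in\gen Y$.
\end{prop}

\begin{proof}
Take $c$ and $b$ as in the definition of $\preceq$.
The complex $Y\lt\bigoplus_jS^{\oplus b(j)}[j]$ lies in $\gen Y$ and has torsion profile $b*\nu_Y$.
Replacing $Y$ by it, and putting $M_n=\H_n(X)$ and $N_n=\H_n(Y)$, we may assume that $\mu_{ce}((M_n)_\n)\le\mu_e((N_n)_\n)$ for all $\n,n,e$.

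Write $M_n$ as the direct sum of a projective module and modules $S/\n^m$ with $\n$ of height one.
Each $S/\n^m$ has a filtration with $c$ factors, possibly zero, which are cyclic of length at most $\lceil m/c\rceil$.
Take the direct sum of these filtrations, and put the projective summand in the first step.
This gives a filtration $0=M_n^0\subseteq\cdots\subseteq M_n^c=M_n$.
Since $\lceil m/c\rceil>e$ implies $m>ce$, its factors $G_n^i=M_n^i/M_n^{i-1}$ satisfy
$$
\mu_e((G_n^i)_\n)\le\mu_{ce}((M_n)_\n)\le\mu_e((N_n)_\n).
$$
By Lemma \ref{two}, $G_n^i$ is the cokernel of a map $N_n^{\oplus4}\to N_n^{\oplus2}$.
By Remark \ref{basic}(3), it is a direct summand of the cone of this map.
Shifting by $n$ and summing over $n$, we find that $\bigoplus_nG_n^i[n]$ is a direct summand of the cone of a morphism $Y^{\oplus4}\to Y^{\oplus2}$, and hence lies in $\gen Y$.
The $c$ exact triangles
$$
\textstyle\bigoplus_nM_n^{i-1}[n]\to\bigoplus_nM_n^i[n]\to\bigoplus_nG_n^i[n]\rightsquigarrow\qquad(1\le i\le c)
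$$
show that $X\cong\bigoplus_nM_n[n]$ lies in $\gen Y$.
\end{proof}

We now descend from $S$ to $R$.
The method is that of descendable algebras, as in \cite{Ma}.

\begin{thm}\label{gen}
Let $R$ have finite normalization and dimension at most one, and let $X,Y\in\dm(R)$.
Then $X\in\gen Y$ if and only if $\nu_X\preceq\nu_Y$.
\end{thm}

\begin{proof}
By Lemma \ref{nec}, the objects $X$ with $\nu_X\preceq\nu_Y$ form a thick tensor ideal; note that a shift is a tensor product with a shift of $R$.
This proves the ``only if'' part.

Suppose $\nu_X\preceq\nu_Y$.
The $S$-complexes $X\lt S$ and $Y\lt S$ have the same torsion profiles as $X$ and $Y$.
By Proposition \ref{ded}, $X\lt S$ lies in the thick tensor ideal $\Y$ of $\dm(S)$ generated by $Y\lt S$.
As $S$ is finite over $R$, restriction of scalars is an exact functor $\dm(S)\to\dm(R)$.
It sends $(Y\lt S)\lt_SZ$ to $Y\lt Z$, so it sends $\Y$ into $\gen Y$ by Remark \ref{basic}(1).
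Therefore $X\lt M\cong(X\lt S)\lt_SM$ lies in $\gen Y$ for every finitely generated $S$-module $M$.

In other words, the thick subcategory $\X=\{Z\in\dm(R)\mid X\lt Z\in\gen Y\}$ contains the finitely generated $S$-modules.
Let $\p$ be a prime ideal of $R$.
If $\p$ is maximal, then $R/\p$ is a direct summand of $S/\n$ for any $\n$ lying over $\p$.
Hence $\X$ contains all $R$-modules of finite length.
If $\p$ is minimal, then $R/\p$ embeds in a component of $S$ with cokernel of finite length, and so $R/\p\in\X$.
Since $R$ has a finite filtration by modules of the form $R/\p$, we get $R\in\X$, that is, $X\in\gen Y$.
\end{proof}

We end the section by comparing torsion profiles with the Loewy lengths of \cite{MT,SZ}.

\begin{ex}\label{exa}
Let $R$ be a discrete valuation ring with uniformizer $\pi$.
For a sequence $a=(a_n)_{n\ge1}$ of positive integers, put $X_a=\bigoplus_{n\ge1}(R/\pi^{n!}R)^{\oplus a_n}[n^2]$.
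The Loewy lengths of its homology modules do not depend on $a$.
Nevertheless,
$$
X_a\in\gen{X_{a'}}\iff\text{the sequence }(a_n/a'_n)_n\text{ is bounded}.
$$
Indeed, if the sequence is bounded, then $X_a$ is a direct summand of a finite direct sum of copies of $X_{a'}$.
Conversely, evaluate the inequality expressing $\nu_{X_a}\preceq\nu_{X_{a'}}$ in degree $n^2$ at $e=(n-1)!$.
For $n\gg0$ it reads $a_n\le\sum_{i\ge n}b(n^2-i^2)a'_i=b(0)a'_n$.
\end{ex}

\section{Profiles and classification of thick tensor ideals}

In this section we describe the torsion profiles of complexes up to equivalence, and turn Theorem \ref{gen} into a classification.
The conditions that a torsion profile must satisfy are the following.

\begin{dfn}\label{prof}
\begin{enumerate}[(1)]
\item
A {\em profile} is a function $f\in\mathcal{F}$ with the three properties below.
\begin{enumerate}[\quad(P1)]
\item
For each $n\in\ZZ$ and each component $S'$ of $S$ there is $r\in\N$ such that $f(\n,n,e)=r$ for all but finitely many $(\n,e)\in\Max S'\times\N$.
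\item
If $S_\n$ is a field, then $f(\n,n,e)=0$ for all $n$ and all $e>0$.
\item
If $\n$ and $\n'$ lie over the same maximal ideal of $R$ and $f(\n,-,-)=0$, then $f(\n',-,-)=0$.
\end{enumerate}
\item
A nonempty set $\Phi$ of profiles is {\em saturated} if it is closed under addition and contains every profile $f$ such that $f\preceq g$ for some $g\in\Phi$.
\end{enumerate}
\end{dfn}

\begin{rem}\label{struct}
Call an $S$-module {\em elementary} if it is a component of $S$, or is $S/\n^m$ with $m\ge1$ and $\n$ of height one.
By the structure theorem for modules over a Dedekind domain, $\nu_X$ satisfies (P1) and (P2) for each $X\in\dm(R)$.
It satisfies (P3) because, by Nakayama's lemma, $X\lt S_\n=0$ if and only if $X_\m=0$, where $\m$ is the maximal ideal of $R$ under $\n$.
Conversely, for a profile $f$ there are finite direct sums $M_n$ of elementary modules with $\mu_e((M_n)_\n)=f(\n,n,e)$ for all $\n,n,e$.
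On a one-dimensional component $S'$, take $r$ copies of $S'$ and $f(\n,n,m-1)-f(\n,n,m)$ copies of $S/\n^m$ for each $\n$ and $m$.
On a component that is a field, take $f(\n,n,0)$ copies of it.
\end{rem}

Restricting scalars to $R$ may change the torsion profile.
The conductor annihilates the error uniformly, and this gives the next result.

\begin{prop}\label{real}
Every profile $f$ is equivalent to $\nu_X$ for some $X\in\dm(R)$.
\end{prop}

\begin{proof}
Take the modules $M_n$ of Remark \ref{struct}, and regard $X=\bigoplus_nM_n[n]$ as an object of $\dm(R)$.
Then
\begin{equation}\label{tor}
\textstyle\H_n(X\lt S_\n)=\bigoplus_{j\ge0}\Tor_j^R(M_{n-j},S_\n).
\end{equation}
The summand $M_n\otimes_RS_\n$ maps onto $(M_n)_\n$, so $f\le\nu_X$.
It remains to prove $\nu_X\preceq f$.

Let $\cc$ be the conductor of $R_\red\subseteq S$.
It is an ideal of $S$ which lies in $R_\red$ and contains a nonzerodivisor of $S$.
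Hence the set $E$ of maximal ideals of $S$ containing $\cc$ is finite, and there is $\kappa\ge1$ with $\n^\kappa S_\n\subseteq\cc S_\n$ for all $\n$.
Let $\beta_j$ be the ranks in a resolution of $S$ by finitely generated free $R$-modules, and define a weight $\gamma$ by $\gamma(j)=\beta_j+\beta_{j-1}$.
We assert that every elementary module $D$ satisfies
\begin{equation}\label{elem}
\mu_{(\kappa+1)e}(\Tor_j^R(D,S_\n))\le\gamma(j)\,\mu_e(D_\n)\quad\text{whenever $e\ge1$ or $\n\notin E$.}
\end{equation}
Write $T=\Tor_j^R(D,S_\n)$, and let $\m$ be the maximal ideal of $R$ under $\n$.
The module $\Tor_j^R(S,S_\n)$ is a subquotient of $S_\n^{\oplus\beta_j}$.
Either $D$ is a direct summand of $S$, or there is an exact sequence $0\to S_\m\to S_\m\to D_\m\to0$, because invertible ideals of the semilocal ring $S_\m$ are free.
In both cases $\mu_0(T)\le\gamma(j)$ by Lemma \ref{mu}.
This proves \eqref{elem} when $\mu_e(D_\n)\ne0$.

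Suppose that $\mu_e(D_\n)=0$, that is, $\n^eS_\n\subseteq(\ann_SD)S_\n$.
Each element of $\cc\cdot\ann_SD$ is the image of an element of $R$ that kills $D$, and hence it kills $T$.
Thus $\cc\n^eT=0$.
If $\n\notin E$, then $\n^eT=0$.
If $e\ge1$, then $\n^{\kappa+e}T=0$ and $\kappa+e\le(\kappa+1)e$.
In either case the left-hand side of \eqref{elem} is zero, and the assertion is proved.

From \eqref{tor} and \eqref{elem} we get $\nu_X(\n,n,(\kappa+1)e)\le(\gamma*f)(\n,n,e)$, except possibly when $e=0$ and $\n\in E$.
Fix $\n\in E$, lying over $\m$.
If $f(\n,-,-)=0$, then $X_\m=0$ by (P3), and so $\nu_X(\n,-,-)=0$; we set $b_\n=0$.
Otherwise, choose $n_0$ with $f(\n,n_0,0)\ge1$ and set $b_\n(j)=\nu_X(\n,n_0+j,0)$.
In both cases $b_\n$ is a weight with $\nu_X(\n,n,0)\le(b_\n*f)(\n,n,0)$ for all $n$.
The constant $\kappa+1$ and the weight $\gamma+\sum_{\n\in E}b_\n$ now show that $\nu_X\preceq f$.
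\end{proof}

We have everything needed for the classification.

\begin{thm}\label{class}
Let $R$ have finite normalization and dimension at most one.
There are inclusion-preserving bijections, inverse to each other,
$$
\xymatrix{
{\{\,\text{thick tensor ideals of $\dm(R)$}\,\}}
\ar@<.7mm>[r]^-{\mathrm{P}}
&
{\{\,\text{saturated sets of profiles}\,\}},
\ar@<.7mm>[l]^-{\mathrm{I}}
}
$$
where $\mathrm{P}(\X)$ is the set of profiles $f$ with $f\preceq\nu_X$ for some $X\in\X$, and $\mathrm{I}(\Phi)=\{X\in\dm(R)\mid\nu_X\in\Phi\}$.
\end{thm}

\begin{proof}
Both maps are well defined by Lemma \ref{nec} and Remark \ref{struct}, and they preserve inclusions.
Theorem \ref{gen} gives $\mathrm{I}\mathrm{P}(\X)=\X$.
Clearly $\mathrm{P}\mathrm{I}(\Phi)\subseteq\Phi$.
For $f\in\Phi$, Proposition \ref{real} provides $X$ with $\nu_X\preceq f\preceq\nu_X$.
Then $X\in\mathrm{I}(\Phi)$, and hence $f\in\mathrm{P}\mathrm{I}(\Phi)$.
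\end{proof}

On the side of profiles one can take pointwise minima, which has the following consequence.

\begin{cor}\label{dist}
Under the hypotheses of Theorem \ref{class}, the lattice $\Th(R)$ is distributive.
\end{cor}

\begin{proof}
The join of saturated sets $\Phi_1,\Phi_2$ consists of the profiles $f$ such that $f\preceq g_1+g_2$ for some $g_i\in\Phi_i$.
It is enough to find, for such an $f$, profiles $f_1,f_2$ with $f\preceq f_1+f_2$, $f_i\preceq f$ and $f_i\preceq g_i$.
Convolution with the characteristic function of $\N$ takes a profile to an equivalent profile.
We may therefore assume that $f,g_1,g_2$ are nondecreasing in $n$.

Choose $c$ and $b\ne0$ as in the definition of $f\preceq g_1+g_2$, and set
$$
f_i(\n,n,e)=\min\{f(\n,n,e),\ (b*g_i)(\n,n,\lfloor e/c\rfloor)\}.
$$
Then $f_i\in\mathcal{F}$ satisfies (P1) and (P2).
By monotonicity in $n$, the function $f_i(\n,-,-)$ is nonzero exactly when both $f(\n,-,-)$ and $g_i(\n,-,-)$ are nonzero, so (P3) holds too.
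We have $f_i\le f$ and $f_i\preceq g_i$ by construction.
Finally, $f(\n,n,e)\le f(\n,n,c\lfloor e/c\rfloor)\le(b*g_1+b*g_2)(\n,n,\lfloor e/c\rfloor)$, which implies $f\le f_1+f_2$.
\end{proof}

\section{Failure of the modular law in higher dimension}

The aim of this section is to prove that $\Th(R)$ is not modular when $\dim R\ge2$.
The configuration we use is patterned on the thick subcategories of the derived category of the projective line, described in \cite{KS}: the structure sheaf and one rational point generate every other point.
We transport it to $\dm(R)$ through the exceptional curve of a blowup, which we now introduce.

\begin{dfn}\label{blow}
Let $\dim R\ge2$.
Fix a prime ideal $\p$ of height two, and elements $x,y\in R$ that form a system of parameters of the local ring $(A,\m,k)=(R_\p,\p R_\p,R_\p/\p R_\p)$.
Put $J=(x,y)A$, and let $\ell$ denote length over $A$.
\begin{enumerate}[(1)]
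\item
Let $W=\operatorname{Proj}\bigoplus_{i\ge0}J^i$, with structure sheaf $\OO$.
The elements $x,y$ in degree one give sections $\xi,\eta$ that generate $\OO(1)$.
Thus $W$ is covered by two affine open sets $W_\xi$ and $W_\eta$.
We have $W_\xi=\spec B$, where $B$ is generated over $A$ by $t=\eta/\xi$.
In $B$ one has $y=xt$, and $x$ is a nonzerodivisor.
A system of parameters is analytically independent \cite[Theorem 14.5]{M}, so $B/\m B$ is the polynomial ring $k[t]$.
\item
We also use $\xi,\eta$ as indeterminates.
For $N\ge1$, let $L_N$ be the complex
$$
R[\xi,\eta]_{N-1}\xrightarrow{\ y\xi-x\eta\ }R[\xi,\eta]_N
$$
of free $R$-modules in degrees $1$ and $0$.
For a form $f\in R[\xi,\eta]_N$, let $C(f)$ be the cone of the map $R\to L_N$ sending $1$ to $f$.
Let $D(f)$ be the complex $\OO\xrightarrow{f}\OO(N)$ on $W$, in degrees $1$ and $0$.
\end{enumerate}
\end{dfn}

On $W$ the complexes $C(f)$ and $D(f)$ differ by an error whose annihilator does not depend on $N$.

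\begin{lem}\label{error}
For each form $f$ of degree $N\ge1$ there are a locally free sheaf $\E$ on $W$ and an exact triangle $\E/J\E\to C(f)\otimes_R\OO\to D(f)\rightsquigarrow$.
\end{lem}

\begin{proof}
Let $\E$ be the kernel of the evaluation map $R[\xi,\eta]_N\otimes_R\OO\to\OO(N)$.
Evaluation is surjective and kills the multiples of $y\xi-x\eta$.
It thus induces a termwise surjective map $C(f)\otimes_R\OO\to D(f)$, whose kernel is a complex $d:R[\xi,\eta]_{N-1}\otimes_R\OO\to\E$ in degrees $1$ and $0$.
On $W_\xi$ the sheaf $\E$ is free on the elements $(t\xi-\eta)w$, where $w$ runs through the monomials of degree $N-1$, and $d(w)=x(t\xi-\eta)w$.
The description on $W_\eta$ is symmetric.
Hence $d$ is injective with image $J\E$.
\end{proof}

We are ready for the main theorem of the section.

\begin{thm}\label{nonmod}
If $\dim R\ge2$, then there are $U,P,Q\in\dm(R)$ such that
$$
Q\in(\gen P\vee\gen U)\cap\gen{P\oplus Q}\quad\text{and}\quad Q\notin\gen P\vee(\gen U\cap\gen{P\oplus Q}).
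$$
In particular, the lattice $\Th(R)$ is not modular.
\end{thm}

\begin{proof}
We use the notation of Definition \ref{blow}.
For $n\ge1$ put $\G_n=\OO/J^{n!}\OO$ and $T_n=\rg(W,\G_n)$.
Since $W$ is proper over $A$ and is covered by two affine open sets, the homology of $T_n$ has finite length and lies in degrees $0$ and $-1$.
Let $u_n$ be its total length, and set $N_n=n(u_n+n!)$.
Then
\begin{equation}\label{growth}
u_n/N_n\to0\quad\text{and}\quad n!/N_n\to0\qquad(n\to\infty).
\end{equation}
Put $K_n=\K(x^{n!})$, and consider the forms $p_n=\xi^{N_n}$, $q_n=\eta^{N_n}$ and $r_n=p_n+q_n$.
No two of $p_n,q_n,r_n$ have a common zero on $W$.
Define objects of $\dm(R)$ by
$$
U=\bigoplus_{n\ge1}K_n[n^2],\quad
L=\bigoplus_{n\ge1}K_n\lt L_{N_n}[n^2],\quad
P=\bigoplus_{n\ge1}K_n\lt C(p_n)[n^2],\quad
Q=\bigoplus_{n\ge1}K_n\lt C(q_n)[n^2].
$$
There are exact triangles $U\to L\to P\rightsquigarrow$ and $U\to L\to Q\rightsquigarrow$.
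Hence $Q\in\gen P\vee\gen U$, which gives the first assertion.

For the second, we construct a thick subcategory that contains $\gen P$ and $\gen U\cap\gen{P\oplus Q}$ but not $Q$.
Call a sequence $(H_n)_{n\ge1}$ of $A$-modules {\em negligible} if there are $c_n\in\N$ such that
$$
c_n/n!\to0\quad\text{and}\quad\ell(x^{c_n}H_n)/N_n\to0\qquad(n\to\infty).
$$
For an exact sequence $H'\to H\to H''$ and $c',c''\in\N$, one has $\ell(x^{c'+c''}H)\le\ell(x^{c'}H')+\ell(x^{c''}H'')$.
To see this, let $I$ be the image of $H'$ and put $G=x^{c''}H$.
Then $x^{c'}(G\cap I)\subseteq x^{c'}I$, while $x^{c'}G/x^{c'}(G\cap I)$ is a quotient of $G/(G\cap I)$, which embeds in $x^{c''}H''$.
Consequently, negligible sequences are closed under termwise submodules, quotients and extensions.

For a sequence $\mathbf{V}=(V_n)_{n\ge1}$ in $\dd(A)$, put
$$
\NN(\mathbf{V})=\{Z\in\dm(R)\mid\text{the sequence }(\H_{n^2+j}(Z\lt V_n))_n\text{ is negligible for each }j\in\ZZ\}.
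$$
The closure properties just noted make this a thick subcategory.
They also show that, if three sequences are joined termwise by exact triangles, then an object lying in two of the corresponding subcategories lies in the third.

Put $T'_n=\rg(W,\G_n(-N_n))$ and, for a form $g$ of degree $N_n$, put $T_n(g)=\rg(W,D(g)\otimes\G_n(-N_n))$.
There is an exact triangle $T'_n\to T_n\to T_n(g)\rightsquigarrow$, and none of its three terms has homology in degrees below $-1$.
Write $\mathbf{T}$, $\mathbf{T}'$, $\mathbf{T}_q$, $\mathbf{T}_r$ for the sequences $(T_n)$, $(T'_n)$, $(T_n(q_n))$, $(T_n(r_n))$.
The triangles for $g=r_n$ and then for $g=q_n$ give
\begin{equation}\label{meet}
\NN(\mathbf{T})\cap\NN(\mathbf{T}_r)\subseteq\NN(\mathbf{T})\cap\NN(\mathbf{T}')\subseteq\NN(\mathbf{T}_q).
\end{equation}
Let $f,g$ be forms of degree $N_n$.
Take the derived tensor product of the triangle of Lemma \ref{error} with $D(g)\otimes\G_n(-N_n)$, and apply $\rg(W,-)$.
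As $C(f)$ is a bounded complex of finitely generated free modules, we obtain an exact triangle
\begin{equation}\label{tri}
F\to C(f)\lt T_n(g)\to\rg(W,D(f)\otimes D(g)\otimes\G_n(-N_n))\rightsquigarrow.
\end{equation}
Here multiplication by $x$ on $F$ is zero in $\dd(R)$, since it is zero on $\E/J\E$.

\begin{claim}\label{c1}
One has $\gen U\subseteq\NN(\mathbf{T})$, $\gen P\subseteq\NN(\mathbf{T}_q)$ and $\gen{P\oplus Q}\subseteq\NN(\mathbf{T}_r)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
Let $(X,\mathbf{V})$ be one of the pairs $(U,\mathbf{T})$, $(P,\mathbf{T}_q)$, $(P,\mathbf{T}_r)$, $(Q,\mathbf{T}_r)$.
By Remark \ref{basic}(1), it suffices to show $X\lt Z\in\NN(\mathbf{V})$ for each $Z\in\dm(R)$.
Write $X=\bigoplus_iK_i\lt C_i[i^2]$, where $C_i$ is $R$, $C(p_i)$ or $C(q_i)$.
Fix $j\in\ZZ$.
Then
$$
\textstyle\H_{n^2+j}(X\lt Z\lt V_n)=\bigoplus_{i\ge1}\H_{n^2-i^2+j}(K_i\lt C_i\lt Z\lt V_n).
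$$
The complexes on the right have a common lower bound for their homology.
As $n^2-i^2\le-2n-1$ for $i>n$, all the summands with $i>n$ vanish once $n$ is large.
The summands with $i<n$ are killed by $x^{(n-1)!}$, and $(n-1)!/n!\to0$.
It remains to check that the modules $H_n=\H_j(K_n\lt C_n\lt Z\lt V_n)$ form a negligible sequence.

Consider the pair $(U,\mathbf{T})$.
Represent $Z$ by a right bounded complex of free modules of finite ranks $z_i$.
Then $K_n\otimes_RZ$ has rank $z_i+z_{i-1}$ in degree $i$, whatever $n$ is.
The triangle $\H_0(T_n)\to T_n\to\H_{-1}(T_n)[-1]\rightsquigarrow$ gives $\ell(H_n)\le(z_{j-1}+z_j+z_{j+1})u_n$.
By \eqref{growth}, the sequence is negligible.

For the other three pairs, $C_n\lt V_n=C(f)\lt T_n(g)$ for forms $f,g$ with no common zero on $W$.
Then $D(f)\otimes D(g)$ is locally contractible, so the third term of \eqref{tri} is zero.
Hence multiplication by $x$ is zero on $C_n\lt V_n$, and $xH_n=0$.
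\end{proof}

\begin{claim}\label{c2}
The complex $Q$ is not in $\NN(\mathbf{T}_q)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
Suppose that it is.
Then the modules $\H_0(K_n\lt C(q_n)\lt T_n(q_n))$ form a negligible sequence, being direct summands of $\H_{n^2}(Q\lt T_n(q_n))$.
Tensoring \eqref{tri} with $K_n$, we see that so do the modules
$$
H_n=\H_0(K_n\lt\rg(W,D(q_n)\otimes D(q_n)\otimes\G_n(-N_n))).
$$
Write $s=n!$ and $N=N_n$.
The complex $D(q_n)$ is contractible on $W_\eta$.
By the Mayer--Vietoris sequence, we may replace $W$ by $W_\xi$ in the last formula, and we get $H_n\cong B/(x^s,t^N)$.

Let $h$ be the length of the $t$-power torsion submodule of $B/xB$.
It is finite, because $B/(x,t^i)$ is a finitely generated $A/J$-module for each $i$.
Let $0\le c<s$.
The module $B/x^cB$ is filtered by $c$ copies of $B/xB$, so its $t$-power torsion submodule has length at most $ch$.
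Apply the snake lemma to multiplication by $t^N$ on the exact sequence $0\to B/x^{s-c}B\xrightarrow{x^c}B/x^sB\to B/x^cB\to0$.
This yields an exact sequence
$$
(0:_{B/x^cB}t^N)\to B/(x^{s-c},t^N)\to x^cH_n\to0.
$$
The middle term maps onto $k[t]/(t^N)$.
Therefore $\ell(x^cH_n)\ge N_n-h\cdot n!$ for every $c<n!$.
In view of \eqref{growth}, the sequence $(H_n)$ is not negligible, which is a contradiction.
\end{proof}

By Claim \ref{c1} and \eqref{meet}, the thick subcategory $\NN(\mathbf{T}_q)$ contains both $\gen P$ and $\gen U\cap\gen{P\oplus Q}$.
By Remark \ref{basic}(1) it contains their join, and by Claim \ref{c2} it does not contain $Q$.
This proves the theorem.
\end{proof}

Together with the previous section, the theorem determines when a space can classify the thick tensor ideals.

\begin{cor}\label{final}
For a ring $R$ with finite normalization, the following are equivalent.
\begin{enumerate}[\rm(1)]
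\item
One has $\dim R\le1$.
\item
The lattice $\Th(R)$ is isomorphic to the lattice of open subsets of a topological space.
\item
The lattice $\Th(R)$ is distributive.
\item
The lattice $\Th(R)$ is modular.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary \ref{dist} and Lemma \ref{space} give (1) $\Rightarrow$ (2).
The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) hold for any lattice, and (4) $\Rightarrow$ (1) follows from Theorem \ref{nonmod}.
\end{proof}

We conclude by observing that the criterion of Theorem \ref{gen} fails in higher dimension, even if all discrete valuation rings over $R$ are tested with the same constants.

\begin{rem}
Keep the notation of the proof of Theorem \ref{nonmod}.
Then $L\notin\gen U$, for otherwise $Q$ would lie in $\gen U\cap\gen{P\oplus Q}$.
On the other hand, let $R\to V$ be a homomorphism to a discrete valuation ring, and let $z$ generate $(x,y)V$.
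A linear change of the variables $\xi,\eta$ shows that $L_N\lt V\cong V\oplus\K(z)^{\oplus N}$.
Hence $L\lt V$ is the direct sum of $U\lt V$ and a complex whose $n$th homology module is killed by $x$ and is generated by $a(n)$ elements, for a weight $a$ independent of $V$.
Since $\H_1(U\lt V)=V/xV$, we get
$$
\mu_e(\H_n(L\lt V))\le\mu_e(\H_n(U\lt V))+a(n)\,\mu_e(\H_1(U\lt V))
$$
for all $V$, $n$ and $e$.
This is an inequality of the form in Theorem \ref{A}(2), with $c=1$.
\end{rem}

\end{document}
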